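\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\let\pa\partial
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\kk}{\mathsf k}
\newcommand{\wl}{\mathsf l}
\newcommand{\KN}[1]{\langle\!\langle #1\rangle\!\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Semiconductor Boltzmann-Dirac-Benney equation]{Semiconductor Boltzmann-Dirac-Benney equation near Fermi--Dirac equilibria:\\ well-posedness vs.\ ill-posedness in Sobolev spaces}
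\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every Fermi--Dirac equilibrium $F=(\eta+e^{-\lambda_0-\lambda_1\epsilon(p)})^{-1}$ we decide whether the equation
\[
\pa_tf+\nabla_p\epsilon\cdot\nabla_xf-U\nabla_xn_f\cdot\nabla_pf=\gamma n_f(1-\eta n_f)(\F_f-f),\qquad \epsilon(p)=-\sum_{i=1}^d\cos p_i,
\]
is locally well-posed in Sobolev spaces near $F$. This is the case if and only if $d=1$, $\lambda_1\neq0$ and $\kappa:=U\lambda_1\int F(1-\eta F)\,dp<1$. Ill-posedness was previously known for $\kappa>1$, where $F$ is linearly unstable.

In particular, for $d\geq2$ the equation is ill-posed at every equilibrium, however weak the interaction. There are analytic data converging to $F$ in $C^\infty$ whose densities become arbitrarily large in $H^5$ in arbitrarily short time. At the stable equilibria this is caused by a secondary instability, which originates at the critical points of the lattice velocity.
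\end{abstract}

\maketitle

\section{Introduction}

Ultracold fermions in an optical lattice move like the electrons of a crystal. Being neutral, they interact only when they occupy the same site \cite{SHR12}. Braukhoff \cite{Bra19} studied the corresponding kinetic model
\begin{equation}\label{be}
\pa_tf+u(p)\cdot\nabla_xf-U\nabla_xn_f\cdot\nabla_pf=Q(f):=\nu(n_f)(\F_f-f),\qquad \nu(n)=\gamma n(1-\eta n),
\end{equation}
with $U\neq0$, $\gamma\geq0$ and $\eta>0$. Here
\[
\epsilon(p)=-\sum_{i=1}^d\cos p_i,\qquad u=\nabla_p\epsilon,\qquad n_f=\int f\,dp,\qquad E_f=\int\epsilon f\,dp,
\]
and $\F_f$ is the Fermi--Dirac distribution with moments $n_f$ and $E_f$. We take $x,p\in\T^d=(\R/2\pi\mathbb Z)^d$ with normalized measures. The constants of \cite{Bra19} are recovered by rescaling $t$, $x$ and $p$, and periodic solutions are also solutions for $x\in\R^d$.

For the parabolic band $\epsilon=\frac12|p|^2$ and $Q=0$, one obtains the Vlasov-Dirac-Benney equation, whose Cauchy theory is governed by linear stability. It is solvable for analytic data \cite{JaNo11}. It is ill-posed in Sobolev spaces near unstable profiles \cite{BaNo12,HaNg16,Bar20}. It is well-posed for one-bump data in dimension one \cite{BaBe13} and for Penrose stable data in all dimensions \cite{HaRo16}. See \cite{BiGr26} for a recent result of the latter type on the quasineutral Vlasov system.

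Less is known for the lattice. In \cite{Bra19}, equation \eqref{be} is solved locally for analytic data, and \cite{Bra20} constructs global analytic solutions when $Q$ is replaced by a strong linear relaxation. Concerning Sobolev spaces, fix $(\lambda_0,\lambda_1)\in\R^2$ and put
\[
F=\frac1{\eta+e^{-\lambda_0-\lambda_1\epsilon}},\qquad W=F(1-\eta F),\qquad \kappa=U\lambda_1\int W\,dp .
\]
Theorem 1.2 and Remark 1.3 of \cite{Bra19} assert that the flow is not H\"older continuous at $F$ if $\kappa>1$, and ask whether this condition is necessary. The condition is never met for a repulsive interaction at positive temperature, that is, for $U>0$ and $\lambda_1<0$.

\subsection*{Focus of this article}
We classify all equilibria in all dimensions. The first theorem covers the well-posed ones.

\begin{theorem}\label{thm.well}
Let $d=1$, $\lambda_1\neq0$, $\kappa<1$ and $s\geq24$. There are $\delta,C>0$ such that for $\|f_0-F\|_{H^s}\leq\delta$, equation \eqref{be} has a unique solution $f\in C([0,1];H^s(\T\times\T))$ with $f(0)=f_0$. Any two such solutions satisfy, for $0\le t\le 1$,
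\[
\|f(t)-F\|_{H^s}\leq C\|f_0-F\|_{H^s},\qquad \|f(t)-\bar f(t)\|_{L^2}\leq C\|f_0-\bar f_0\|_{L^2}.
\]
\end{theorem}

Our main result states that both estimates fail at every other equilibrium, even with an arbitrary loss of derivatives. By an analytic solution we mean a classical solution which is analytic in $(x,p)$.

\begin{theorem}\label{thm.ill}
Assume that $d\geq2$, or $\lambda_1=0$, or $\kappa\geq1$. Then there are times $t_j\to0$ and analytic solutions $f_j,\bar f_j$ of \eqref{be} on $[0,t_j]$, with values in $(0,\eta^{-1})$, such that
\[
f_j(0)\to F\quad\text{and}\quad\bar f_j(0)\to F\quad\text{in }C^\infty(\T^d\times\T^d),\qquad \|n_{f_j}(t_j)\|_{H^5}\to\infty,
\]
and
\[
\frac{\|f_j(t_j)-\bar f_j(t_j)\|_{L^1}}{\|f_j(0)-\bar f_j(0)\|_{W^{m,\infty}}^\theta}\to\infty\qquad\text{for all }m\in\mathbb N,\ \theta>0 .
\]
If $\kappa>1$, one can take $\bar f_j=F$.
\end{theorem}

Thus for $d\geq2$ no condition on $F$ or $U$ is needed for ill-posedness. As in \cite{HaNg16}, we use times tending to zero, whereas the statement in \cite{Bra19} involves small balls and a fixed time interval. We do not claim that the exponents $5$ and $24$ are optimal.

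\begin{remark}
Theorem \ref{thm.ill} includes equilibria which are nonlinearly stable in $L^2$. Let $\mathsf s'(f)=\log\frac f{1-\eta f}$. By the entropy inequality and the conservation of the mass and of $\iint\epsilon f+\frac U2\int n_f^2$, the functional
\[
\iint\big(\mathsf s(f)-\mathsf s(F)-\mathsf s'(F)(f-F)\big)\,dx\,dp-\frac{U\lambda_1}2\int(n_f-n_F)^2dx
\]
does not increase along classical solutions with values in $(0,\eta^{-1})$. If $\kappa\leq0$, it is comparable to $\|f-F\|_{L^2}^2$. In that case one cannot take $\bar f_j=F$.
\end{remark}

The mechanism for $d\geq2$ is as follows. A saddle point of the directional velocity $\omega\cdot u$ contributes a kernel $i\alpha/(t-s)$ to the Volterra equation for the density. Here $\alpha$ is real and small, and this term alone creates no instability. A very weak oscillating force multiplies the kernel by a phase $e^{i\Psi(t,s)}$. Each scale present in the force then shifts the real part of the dispersion relation by a fixed multiple of $\alpha$. A force with sufficiently many scales therefore uses up the stability margin $1-\kappa$.

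Several tools are borrowed. Analytic norms with shrinking radius are used as in \cite{MoVi11,Bra19}, and the rescaling to high frequencies follows \cite{Met05,HaNg16}. The Volterra equation along straightened characteristics comes from \cite{HaRo16}. The choice of a mode of almost maximal growth goes back to \cite{GuSt95}. The quadratic energy in Section \ref{sec.well} is of the type used in \cite{BaBe13,Bra20}. The accumulation of scales is related to the unboundedness of Hilbert transforms along flat curves \cite{NaWa76}.

\section{Analytic norms}\label{sec.norms}

The solutions in Theorem \ref{thm.ill} are plane waves. Let $0\neq\omega\in\mathbb Z^d$ and $1/\ell\in\mathbb N$. The function $f(t/\ell,\omega\cdot x/\ell,p)$ solves \eqref{be} if $f(t,z,p)$, $z\in\T$, solves
\begin{equation}\label{pw}
\pa_tf+v\pa_zf-U\pa_zn_f\,\pa f=\ell Q(f),\qquad v:=\omega\cdot u,\quad \pa:=\omega\cdot\nabla_p .
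\end{equation}
Throughout, $c_0$ denotes a small and $C$ a large positive constant.

\begin{definition}
Let $\Lambda,\sigma,\rho>0$ and $t_0<T\leq T'$. Let $(\xi,\mathbf j)$ be the Fourier variables of $(z,p)$, and put $\wl=\sigma|\xi|+\rho|\mathbf j|_1$ and $L=T'-t_0+3$. On the time interval $[t_0,T]$ we define
\begin{gather*}
|g|_{t,s}=\big\|e^{(T'-t)(\Lambda+\wl)}(1+\wl)^s\hat g(t)\big\|_{\ell^2},\\
\|g\|_\Y=\big\||g|_{t,3/2}\big\|_{L^2_t},\qquad\|g\|_\Z=\big\||g|_{t,5/2}\big\|_{L^2_t},\qquad \|g\|_\X=\|g\|_\Z+\sup_t|g|_{t,2}.
\end{gather*}
The space $\Z$ will consist of functions of $(t,z)$ only. For coefficients we use
\[
[b]=\sup_t\sum e^{L\wl}|\hat b|,\qquad [b]'=\sup_t\sum(e^{L\wl}-1)|\hat b| .
\]
We abbreviate $\Lambda_1=\min(1,\Lambda)$ and $\sigma_1=\min(1,\sigma)$.
\end{definition}

Since $\wl$ is subadditive, $[\,\cdot\,]$ is an algebra norm, and $|bg|_{t,s}\leq[b]\,|g|_{t,s}$ for $0\le s\leq5/2$.

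\begin{lemma}\label{lem.transport}
Let $b_0,b_1,b_2$ be real with $\sigma^{-1}[b_0]'+\rho^{-1}[b_1]'+[b_2]\leq c_0\Lambda_1$. Then the solution of $(\pa_t+b_0\pa_z+b_1\cdot\nabla_p+b_2)g=S$ satisfies
\[
\|g\|_\X\leq C\Lambda_1^{-1}\big(|g|_{t_0,2}+\|S\|_\Y\big).
\]
\end{lemma}

\begin{proof}
Let $A$ be the weight in $|\cdot|_{t,2}$. A frequency shift by $e$ changes $A$ by a factor between $e^{-(L-1)\wl(e)}$ and $e^{(L-1)\wl(e)}$. Hence the commutators of $A$ with $b_0,b_1$, and the divergence of $(b_0,b_1)$, contribute at most $C(\sigma^{-1}[b_0]'+\rho^{-1}[b_1]')|g|_{t,5/2}^2$ to the $L^2$ estimate of $Ag$. Thus
\[
\tfrac12\tfrac d{dt}|g|_{t,2}^2+\tfrac12\Lambda_1|g|_{t,5/2}^2\leq|S|_{t,3/2}|g|_{t,5/2}.
\]
The computation is justified by Fourier truncation, which also gives existence in $\X$.
\end{proof}

Let $\bar f$ solve \eqref{pw}. The nonlinear part of the equation for $g=f-\bar f$ is
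\[
\mathcal R(g)=U\pa_zn_g\,\pa g+\ell\big(Q(\bar f+g)-Q(\bar f)-Q'(\bar f)g\big).
\]

\begin{lemma}\label{lem.nonlinear}
Let $[\bar f-F]+L\rho\leq c_0$. Then $Q'(\bar f)g=-\bar\nu g+Q_1n_g+Q_2E_g$ with $[\bar\nu]+[Q_1]+[Q_2]\leq C$. If $\|g_1\|_\X,\|g_2\|_\X\leq c_0\sigma_1^{1/2}$, then
\[
\|\mathcal R(g_1)-\mathcal R(g_2)\|_\Y\leq C|\omega|\sigma_1^{-3/2}\rho^{-1}\big(\|g_1\|_\X+\|g_2\|_\X\big)\|g_1-g_2\|_\X .
\]
\end{lemma}

\begin{proof}
If $n$ does not depend on $p$, Young's inequality and $\sum_\xi(1+\sigma|\xi|)^{-2}\leq C/\sigma_1$ give
\[
|ng|_{t,s}\leq C\sigma_1^{-1/2}\big(|n|_{t,s}|g|_{t,1}+|n|_{t,1}|g|_{t,s}\big).
\]
With $s=3/2$ this bounds the term $\pa_zn_g\,\pa g$. By the inverse function theorem, $\F_f$ is a holomorphic function of $(n_f,E_f,p)$ near $\{(n_F,E_F)\}\times\T^d$. Its Taylor coefficients of order $i$ in $(n_f,E_f)$ are functions of $p$ with $[\,\cdot\,]\leq C^{i+1}$. We apply the algebra property and the product estimate with $s=2$ to this series term by term.
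\end{proof}

An analytic profile $G(p)$ close to $F$ generates the homogeneous solution
\[
G_t=\F_G+e^{-\ell\nu(n_G)t}(G-\F_G).
\]
We put
\[
r=U\pa G,\qquad \mathcal L_0g=\pa_tg+v\pa_zg-r\pa_zn_g,\qquad D(c)=1-\int\frac{r}{v-c}\,dp .
\]
Then $G_t+g$ solves \eqref{pw} if and only if
\begin{equation}\label{pert}
\mathcal L_0g=U\pa(G_t-G)\,\pa_zn_g+\ell Q'(G_t)g+\mathcal R(g).
\end{equation}

\begin{lemma}\label{lem.const}
Let $[v]'\leq c_0\sigma\Lambda_1$, and let $|D(c)|\geq d_0\in(0,1]$ for $|\Im c|\geq\sigma$. Then the solution of $\mathcal L_0g=S$, $g(t_0)=0$, satisfies $\|g\|_\X\leq C\Lambda_1^{-2}d_0^{-1}(1+[r]/\sigma)\|S\|_\Y$.
\end{lemma}

\begin{proof}
Let $g_1$ be the solution for $r=0$. The Laplace transform of $\hat n_g(\cdot,\xi)$ at $\zeta$ is that of $\hat n_{g_1}(\cdot,\xi)$ divided by $D(i\zeta/\xi)$. The Paley--Wiener theorem on $\Re\zeta\geq\Lambda+\sigma|\xi|$ gives $\|n_g\|_\Z\leq d_0^{-1}\|g_1\|_\X$. Now apply Lemma \ref{lem.transport} to $g_1$ and to $g$.
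\end{proof}

\section{Local well-posedness in Sobolev norms}\label{sec.well}

In this section $d=1$, $\kappa<1$, $\beta:=U\lambda_1\neq0$, $v=\sin p$ and $r_F:=UF'=\beta vW$. Let $\|\cdot\|_*$ be the norm of $W^{1,\infty}_tC^{20}_{x,p}$. Let $J=J_0(\iota D_x)$, where $\iota\in[0,1]$ and $J_0\in C_c^\infty(\R;[0,1])$ is even with $J_0(0)=1$. All constants are independent of $\iota$.

\begin{proposition}\label{prop.well}
There are $\delta,C>0$ with the following property. Let $T\leq1$, and let $\Phi(t,x)$, $r(t,x,p)$ be real with $\int r\,dp=0$ and $\|\Phi\|_*+\|r-r_F\|_*\leq\delta$. Let $g\in C([0,T];H^1)$ be a real solution of
\[
\mathcal Tg:=(\pa_t+v\pa_x+\Phi\pa_p)g=r\,\pa_xJn_g+S .
\]
If the frequencies of $n_g$ lie in a shell $N/2\leq|\xi|\leq2N$, $N\geq1$, or in $|\xi|\leq2$, then
\[
\|g\|_{L^\infty L^2}\leq C\big(\|g(0)\|_{L^2}+\|S\|_{L^1L^2}\big).
\]
\end{proposition}

\begin{proof}
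For $|\xi|\leq2$ this is Gronwall's lemma. In the other case put $\phi=Jn_g$ and $\mathcal N=\|g\|_{L^\infty L^2}+\|S\|_{L^1L^2}$. For a function $\psi(t,x,p)$ write $m_\psi=\int\psi g\,dp$.

\emph{Step 1: energy.} With a cutoff near $v=0$, write $r=\beta vw+r_0$, where $r_0$ is supported in $|v|\leq\frac14$ and $\|w-W\|_*+\|r_0\|_*\leq C\delta$. Since $n_g^2\leq\int w\,dp\int g^2/w\,dp$ and $\kappa<1$, the energy $\iint g^2/w-\beta\int n_gJn_g$ is equivalent to $\|g\|_{L^2}^2$. We differentiate it and use $\pa_tn_g+\pa_xm_v=n_S$. With $\psi_0=r_0/w$ this gives
\[
\|g(T)\|_{L^2}^2\leq C\big(\|g(0)\|_{L^2}^2+\mathcal N\|S\|_{L^1L^2}+\delta\mathcal N^2+|\langle\pa_x\phi,m_{\psi_0}\rangle_{L^2_{t,x}}|\big).
\]
The same holds at all earlier times, so it suffices to prove
\begin{equation}\label{flux}
|\langle\pa_x\phi,m_{\psi_0}\rangle|\leq C\delta\mathcal N^2 .
\end{equation}

Extend $g$ by zero, and the coefficients as constants in time, to $t\in\R$. This replaces $S$ by an $L^2$-valued measure $\tilde S$ of mass at most $C\mathcal N$. Denote the Fourier variables of $(t,x)$ by $(-c\xi,\xi)$. Let $\Xi_0(\xi)$ be a smooth even cutoff to $|\xi|\sim N$ which equals $1$ on the shell. Put $\Xi=\chi(c)\Xi_0$, where $\chi$ is smooth and even, equals $1$ on $[-\frac13,\frac13]$, and is supported in $[-\frac12,\frac12]$.

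\emph{Step 2: nonresonant velocities.} Let either $\Upsilon=\Xi$ with $|v|\geq\frac23$ on $\operatorname{supp}\psi$, or $\Upsilon=\Xi_0^2-\Xi^2$ with $|v|\leq\frac14$ on $\operatorname{supp}\psi$. Consider the multiplier $A_p=\Upsilon/(i\xi(v-c))$. The time kernels of $A_p$ and $\pa_pA_p$ have norm $O(\langle Nt\rangle^{-3})$ on $L^2_x$. The space-time kernel of $A_p$ is $O(N\langle N(t,x)\rangle^{-4})$, so $\|[A_p,b]\|\leq CN^{-2}\|\nabla_{t,x}b\|_\infty$. Apply $A_p$ to
\[
(\pa_t+v\pa_x)(\psi g)=\psi r\pa_x\phi+\psi\tilde S+g\mathcal T\psi-\pa_p(\Phi\psi g)
\]
and integrate in $p$, by parts in the last term. We obtain
\begin{equation}\label{nonres}
\Upsilon m_\psi=\int A_p(\psi r\pa_x\phi)\,dp+R,\qquad N\|R\|_{L^1L^2}+N^{1/2}\|R\|_{L^2L^2}\leq C\|\psi\|_*\mathcal N .
\end{equation}
As $A_p$ is real and skew-adjoint, $2\langle\pa_x\phi,A_p(\psi r\pa_x\phi)\rangle=\langle\pa_x\phi,[A_p,\psi r]\pa_x\phi\rangle$. Therefore
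\begin{equation}\label{fast}
|\langle\pa_x\phi,(\Xi_0^2-\Xi^2)m_{\psi_0}\rangle|\leq C\delta\mathcal N^2 .
\end{equation}

\emph{Step 3: resonant velocities.} Let $|v|\leq\frac34$ on $\operatorname{supp}\psi$. There $v$ is a local diffeomorphism. Hence, for $|\tau|\leq2$, the characteristic of $\mathcal T$ through $(t,x,p)$ has the position $x-\tau v(q)$ at time $t-\tau$, where $q=p+O(\delta\tau)$ in $C^{10}$. Take $q$ as the variable of integration and integrate by parts three times. For $b(x,p)$ supported in $|v|\le\frac34$, we find that the operator
\[
\varphi\mapsto\int b\,\varphi(x-\tau v(q))\,dp
\]
has a symbol of size $\|b\|_{C^8}\langle\tau\xi\rangle^{-3}$ in $C^2_x$. Its norm on frequencies $|\xi|\sim N$ is thus $O(\|b\|_{C^8}\langle N\tau\rangle^{-3})$.

Insert Duhamel's formula into $m_\psi(t)$ for $t\leq2$. Let $\mathcal B$ map the data of $\mathcal Tg=0$, at any given time, to $\Xi_0m_\psi\in L^2_{t,x}$. The time kernel of $\mathcal B\mathcal B^*$ is an operator of the above type, so $\|\mathcal B\|\leq C\|\psi\|_*N^{-1/2}$. This controls the contribution of $\tilde S$. In the contribution of $r\pa_x\phi$ the amplitude is $(\psi r)(t,x,q)+O(\tau)$, and $\int_0^\infty N\tau\langle N\tau\rangle^{-3}d\tau\leq C/N$. Consequently
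\begin{equation}\label{res}
\Xi_0m_\psi=\Xi_0\int_0^\infty\!\!\int(\psi r)(t,x,p)\,\pa_x\phi(t-\tau,x-\tau v)\,dp\,d\tau+O(\|\psi\|_*\mathcal NN^{-1/2})
\end{equation}
in $L^2_{t,x}$. This remains true for $t>2$, where $m_\psi=0$ and only $\tau\geq1$ contributes.

\emph{Step 4: ellipticity.} Split an arbitrary $\psi$ into two parts to which \eqref{nonres} and \eqref{res} apply. Expand $\psi r$ in a Fourier series in $(x,p)$, and commute $\Xi$ with the coefficients at the cost $O(1/N)$. This yields
\[
\Xi m_\psi=\operatorname{Op}\Big(\int\frac{\psi r\,dp}{v-c-i0\operatorname{sgn}\xi}\Big)\Xi\phi+O(\|\psi\|_*\mathcal NN^{-1/2}),
\]
where the operator has norm at most $C\|\psi r\|_*$ on the support of $\Xi$. The function
\[
1-\vartheta\int\frac{r_F\,dp}{v-c\mp i0},\qquad \vartheta\in[0,1],\quad|c|\leq\tfrac12,
\]
is continuous and has no zero. Indeed, its imaginary part vanishes only if $\vartheta c=0$, and then it equals $1-\vartheta\kappa>0$. Taking $\psi=1$ and absorbing the term containing $r-r_F$, we get $\|\Xi n_g\|_{L^2}\leq C\mathcal NN^{-1/2}$. Taking $\psi=\psi_0$, we get $\|\Xi m_{\psi_0}\|_{L^2}\leq C\delta\mathcal NN^{-1/2}$. Together with \eqref{fast}, this proves \eqref{flux}.
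\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.well}]
Replace the force by $\Phi=-U\pa_xJn_f$. For $\iota>0$ it is smoothing, so the equation has a local $H^s$ solution, which can be continued while $f-F$ is small in $H^s$. During that time $\Phi$ and $r=U\pa_pf$ satisfy the hypotheses of Proposition \ref{prop.well}.

Let $\Delta_N$ be the Littlewood--Paley projections in $(x,p)$. Bony's decomposition gives
\[
\big\|N^s\big(\Delta_N(ab)-a\Delta_Nb-b\Delta_Na\big)\big\|_{\ell^2_NL^2}\leq C\big(\|a\|_{C^1}\|b\|_{H^{s-1}}+\|b\|_{C^1}\|a\|_{H^{s-1}}\big),
\]
and $[\Delta_N,v]$ gains one derivative. Hence $g=\Delta_N(f-F)$ solves the equation of Proposition \ref{prop.well} with a source satisfying $\|N^sS_N\|_{\ell^2_NL^2}\leq C\|f-F\|_{H^s}$. Summation over $N$ and Gronwall's lemma give
\[
\|N^s\Delta_N(f-F)\|_{\ell^2_NL^\infty_tL^2}\leq C\|f_0-F\|_{H^s}.
\]
So the solution exists on $[0,1]$. By compactness a subsequence converges to a solution of \eqref{be} as $\iota\to0$. The limit inherits the last bound and therefore lies in $C([0,1];H^s)$.

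The same estimate for $\iota=0$ shows that every solution in this class stays small. The difference $g=f-\bar f$ solves $\mathcal Tg=U\pa_p\bar f\,\pa_xn_g+Q(f)-Q(\bar f)$, where $\mathcal T$ contains the force of $f$. The commutators of $\Delta_N$ with this equation are bounded from $L^2$ to $\ell^2_NL^2$. Proposition \ref{prop.well} and Gronwall's lemma now give the $L^2$ estimate, and with it uniqueness.
\end{proof}

\section{On the ill-posedness at the remaining equilibria}\label{sec.ill}

It suffices to find, for each integer $m\geq1$, two analytic solutions $f,\bar f$ of \eqref{be} and a time $t_*\leq1/m$ such that
\begin{equation}\label{goal}
\begin{gathered}
\|f(0)-F\|_{C^m},\ \|\bar f(0)-F\|_{C^m}\leq\tfrac1m,\qquad\|n_f(t_*)\|_{H^5}\geq m,\\
\|f(t_*)-\bar f(t_*)\|_{L^1}>m\|f(0)-\bar f(0)\|_{C^m}^{1/m}.
\end{gathered}
\end{equation}
The moments of our solutions stay uniformly close to those of $F$, so the bounds $0<f<\eta^{-1}$ propagate along the characteristics. The set of $(\lambda_0,\lambda_1)$ for which \eqref{goal} can be achieved for all $m$ is closed. Hence three cases remain:
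\[
\kappa\geq1;\qquad\text{(A)}\quad d\geq2,\ \kappa<1,\ \lambda_1\neq0;\qquad\text{(B)}\quad d=1,\ \lambda_1=0 .
\]

\subsection{The case $\kappa\geq1$}
Here we use the growing mode found in \cite{Bra19}. Let $\omega=e_1$ and $G=(1+\delta)F$, where $\delta\geq0$ is small and $(1+\delta)\kappa>1$. By the symmetry $p\mapsto-p$,
\[
D(c)=1-(1+\delta)U\lambda_1\int\frac{v^2W}{v^2-c^2}\,dp .
\]
This function has exactly two nonreal zeros $\pm ic_*$, $c_*>0$. Choose
\[
t_0=0,\qquad T=T'=\frac{2m}{c_*}\log\frac1\ell,\qquad\Lambda=\sigma-c_*=\frac{c_*}{40m},\qquad\rho=T^{-2}.
\]
The function $g^0=\ell^{1/2}e^{c_*(t-T)}\Re\big(e^{iz}r/(v-ic_*)\big)$ satisfies $\mathcal L_0g^0=0$ and $\|g^0\|_\X\leq CT\ell^{2/5}$. On the ball $\|g-g^0\|_\X\leq\ell^{3/4}$, the right-hand side of \eqref{pert} has size $O(T^4\ell^{4/5})$ and Lipschitz constant $o(1)$ as $\ell\to0$. By Lemma \ref{lem.const} and the contraction principle, this ball contains a solution with $g(0)=g^0(0)$.

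We have $|\hat n_g(T-1,1)|\geq c_0\ell^{1/2}$. In the original variables this is a Fourier coefficient at frequency $1/\ell$, and $\|g(0)\|_{C^m}\leq C\ell^m$. Thus $\bar f=G_t$ and $f=G_t+g$ give \eqref{goal} for small $\ell$. If $\kappa>1$, we may take $\delta=0$.

\subsection{The limit problem and the background}
From now on we treat (A) and (B). Let $h\to0$ with $1/h\in\mathbb N$, and put
\[
\ell=h^{N_0},\qquad k=\ell^{-8m}=h^{-N}.
\]
The time $T$ will be a fixed multiple of $\log k$. Constants in $O(\cdot)$ are independent of $h$. We write $O^*(X)$ for $O(h^{-C}X)$ with an exponent $C$ that depends only on $d$. The integer $N_0\geq40$ is so large that each of the finitely many quantities $O^*(\ell)$ below is $O(h^{10})$. A frequency $\xi$ will be written as $\xi=yk$.

In case (A) we choose
\[
\omega=h^{-1}(1+h,1,0,\dots,0),\qquad G=F+b_1\sin2p_2+b_2\cos p_2 .
\]
As a function of $(p_1,p_2)$, the velocity $v$ has two saddle points $p^\pm=\pm(\frac\pi2,-\frac\pi2)$, and two extrema with the values $\pm(2+h)/h$. In case (B) we choose $\omega=1$ and $p^\pm=\pm\frac\pi2$. In both cases $v(p^\pm)=\pm1$, and we define $a=O(k^{-1/2})$ by
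\[
ka^2\,\pa^2v(p^\pm)=\mp2,\qquad a>0 .
\]
In case (B), $G$ is determined by $n_G=n_F$ and
\[
r=\delta r_1+a\alpha r_2,\qquad r_1=\tfrac12\cos p\,(1+\sin p),\qquad r_2=-\tfrac12(\cos2p+\sin3p),
\]
with real $\alpha,\delta$. Then $\F_G=F$, $r(p^+)=a\alpha$, $r'(p^+)=-\delta$ and $r(p^-)=r'(p^-)=0$. Moreover, $r_1$ is orthogonal to all functions of $v$.

For $s>0$, the method of stationary phase \cite[Theorem 7.7.5]{Hor} gives
\begin{align}
\text{(A)}\quad&\int be^{-ishv}dp=\frac1s\sum_{p^*}\mathsf a_{p^*}(b)e^{-ishv(p^*)}+O\big(s^{-2}\|b\|_{C^4}\big),\label{spA}\\
\text{(B)}\quad&\int be^{-isv}dp=\sum_\pm\frac{e^{\pm i\pi/4\mp is}}{\sqrt{2\pi s}}\,b(p^\pm)+O\big(s^{-1/2}\langle s\rangle^{-1}\|b\|_{C^4}\big).\label{spB}
\end{align}
In \eqref{spA}, $p^*$ runs over the four critical points. The number $\mathsf a_{p^*}(b)$ is the mean of $b(p^*,\cdot)$ over $p_3,\dots,p_d$ divided by $2\pi\sqrt{1+h}$, with an additional factor $\pm i$ at the extrema. We put $\alpha_\pm=\mathsf a_{p^\pm}(hr)\in\R$.

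\begin{lemma}\label{lem.disp}
In case (A) let $\delta>0$, and let $\mu\in\mathbb C$ have a sufficiently large imaginary part, depending on $N$ and $\delta$. For small $h$ there are $b_1,b_2\in[-\delta,\delta]$ such that $|\alpha_+|\geq c_0$ and the following holds.
\begin{enumerate}
\item[(i)] $D$ has simple real zeros $c_j$ with $2+c_0\leq|hc_j|\leq C$, one of each sign if $\kappa<0$ and none if $\kappa>0$, and
\[
|\Pi(c)D(c)|\geq c_0\quad\text{for }\Im c>0,\qquad\text{where }\Pi(c):=\prod_j\frac{c+i/h}{c-c_j}.
\]
\item[(ii)] Let $y=\xi/k$ lie in a compact subset of $(0,\infty)$. For $\Re\zeta>0$ and $|\zeta|\leq2/h$,
\[
D(1+i\zeta/\xi)=i\alpha_+(\log\zeta-\log y-\mu)+O(h).
\]
Moreover, $|D(-1+i\zeta/\xi)|\to\infty$ as $h\to0$, locally uniformly in $\Re\zeta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix \ref{app.disp}.
\end{proof}

The $c_j$ are the speeds of undamped sound waves. In case (B) there are none, and sums over $j$ are empty.

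The background force will be close to $aB''(z)$, where $B$ is a real trigonometric polynomial. Put $\Delta=B(z)-B(z-\tau)$ and
\[
\Psi_\pm(z,\tau)=\int_0^\tau B'(z\mp s)^2ds-\frac{(B(z)-B(z\mp\tau))^2}\tau .
\]
For $y>0$ and $\Re\zeta>0$ define
\begin{align*}
\text{(A)}\quad&M_\pm(z,y,\zeta)=\int_0^\infty\big(e^{\pm iy\Psi_\pm}-1\big)e^{-\zeta\tau}\frac{d\tau}\tau,\\
\text{(B)}\quad&M(z,y,\zeta)=e^{3\pi i/4}\int_0^\infty\sqrt{\frac y{\pi\tau}}\Big(\alpha+\delta\frac\Delta\tau\Big)e^{iy\Psi_+-\zeta\tau}d\tau .
\end{align*}
In case (B) we also set $M_+=M-e^{3\pi i/4}(\alpha+\delta B')\sqrt{y/\zeta}$ and $M_-=0$. The bounds $\Psi_\pm=O(\min(\tau,\tau^2))$ and $\pa_\tau\Psi_\pm=O(\tau)$ hold together with all $z$-derivatives. One integration by parts in $\tau$ therefore gives, in both cases,
\begin{equation}\label{Mbound}
|\pa_z^iM_\pm(z,y,\zeta)|\leq C_i\frac{\min(1,\sqrt y)}{|\zeta|}\qquad\text{if }\Re\zeta\geq c_0(1+y).
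\end{equation}

\begin{definition}
The limit operator $\mathcal A(y,\zeta)$ multiplies $e^{i\xi z}$, $\xi\in\mathbb Z$, by
\[
\text{(A)}\quad\log(\zeta+i\xi)-\log y-\mu-M_+(z,y,\zeta+i\xi),\qquad\text{(B)}\quad1-M(z,y,\zeta+i\xi).
\]
Let $\Sigma$ be the set of all $(y,\zeta)$ with $y>0$ and $\Re\zeta>0$ for which $\mathcal A(y,\zeta)\varphi=0$ has a solution $0\neq\varphi\in L^2(\T)$.
\end{definition}

By \eqref{Mbound} and a bootstrap, such a function $\varphi$ is smooth. The next proposition is the source of the instability.

\begin{proposition}\label{prop.key}
In case (A) there are pairs $(B,\mu)$ with arbitrarily large $\Im\mu$ such that $\Sigma\neq\emptyset$. In case (B) there are triples $(B,\alpha,\delta)$ with arbitrarily small $|\delta|$ such that $\Sigma\neq\emptyset$.
\end{proposition}

\begin{proof}
See Appendix \ref{app.key}.
\end{proof}

We fix these parameters, independently of $h$, so that $\Sigma\neq\emptyset$, Lemma \ref{lem.disp} applies in case (A), and $\|G-F\|_{C^m}\leq\min(c_0,\frac1{2m})$. Let
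\[
\Omega_i=\{(z,p):|\Im z|<i,\ |\Im p|_\infty<ih^{37}\},\qquad i=1,2,3.
\]

\begin{lemma}\label{lem.background}
For small $h$, equation \eqref{pw} has a real solution $\bar f$ on $[-T,T]$ which is holomorphic on $\Omega_3$. There, $\Phi:=-U\pa_zn_{\bar f}$ and $\bar r:=U\pa\bar f$ satisfy
\[
\bar f-G_t=O^*(a),\qquad\Phi=aB''+O(ah^3),\qquad|\bar r-r|+|\pa_t\bar r|=O^*(\ell).
\]
In case (B), moreover, $\bar r(t,z,p^\pm)=r(p^\pm)\mp aB'(z)r'(p^\pm)+O(ah)$.
\end{lemma}

\begin{proof}
Let $\varepsilon=h^{36}$, $\tilde v=v/|\omega|$, $\tilde r=r/|\omega|$ and
\[
\mathsf e(p)=\frac{\tilde r\tilde v+\beta\varepsilon}{\tilde v^2+\varepsilon^2},
\]
with $\beta\in\R$ such that $\int\mathsf e\,dp=1$. For small $s$, the measure of $\{|\tilde v|\leq s\}$ lies between $c_0s$ and $Cs|\log s|$. Hence $\beta=O(\log^2\varepsilon)$. It follows that $\tilde v\mathsf e-\tilde r=(\beta\varepsilon\tilde v-\varepsilon^2\tilde r)/(\tilde v^2+\varepsilon^2)$ is $O(\varepsilon^{1/3})$ in $L^2$ on every shifted torus with $|\Im p|\leq c_0\varepsilon$.

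We use the norms with $t_0=-T$, $T'=4/h$, $\Lambda=\sigma=h$ and $\rho=h^{38}$. Their radii of analyticity are $4+o(1)$ in $z$ and $(4+o(1))h^{37}$ in $p$. The function $g^0=-aU^{-1}B'(z)\mathsf e(p)$ satisfies $\|g^0\|_\X=O^*(a)$ and $\|\mathcal L_0g^0\|_\Y=O(ah^{10})$. For $|\Im c|\geq h$ we have $|D(c)|\geq c_0h^2$, by Lemma \ref{lem.disp}(i) in case (A) and because $D=1+O(a/h)$ in case (B). So the constant in Lemma \ref{lem.const} is $O(h^{-6})$.

On the ball $\|g-g^0\|_\X\leq ah^3$, the right-hand side of \eqref{pert} has size $O^*(a\ell)$ and Lipschitz constant $O^*(\ell)$. Hence the ball contains a solution with $g(-T)=g^0$, and we put $\bar f=G_t+g$. The first bounds follow from Cauchy's estimates, and the bound on $\pa_t\bar r$ follows from \eqref{pw}.

In case (B), differentiate \eqref{pw} in $p$ at $p^\pm$. Since $F$ is constant, $\pa_pQ(\bar f)=O^*(a)$ at these points. Thus $(\pa_t\pm\pa_z)\bar r=-aB''r'+O(ah^3)$ at $p^\pm$. The last assertion holds at $t=-T$ because $\mathsf e'(p^\pm)=\pm r'(p^\pm)/(1+\varepsilon^2)$. It follows for all $t$ by integration.
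\end{proof}

In case (B) we also need the following coercivity.

\begin{lemma}\label{lem.coercive}
Let $\mathsf b(z)$ be real and bounded. Let $\mathsf s$ be the Fourier multiplier $e^{3\pi i/4}\sqrt{y_\xi/\zeta_\xi}$, where $\Re\zeta_\xi>\sigma_0y_\xi\geq0$ and $\sigma_0>0$. Then $\|\varphi\|_{L^2}\leq C\|(1-\mathsf b\,\mathsf s)\varphi\|_{L^2}$, with $C$ depending only on $\sigma_0$ and $\|\mathsf b\|_\infty$.
\end{lemma}

\begin{proof}
We have $\Im\mathsf s\geq\frac12|\mathsf s|\cos(\arg\zeta_\xi)\geq\frac12\sigma_0|\mathsf s|^3$. Pair $\varphi_1=(1-\mathsf b\,\mathsf s)\varphi$ with $\mathsf s\varphi$ and take the imaginary part. This gives $\||\mathsf s|^{3/2}\varphi\|^2\leq C\|\varphi_1\|\|\varphi\|$. By H\"older's inequality,
\[
\|\varphi\|\leq\|\varphi_1\|+C\|\mathsf s\varphi\|\leq\|\varphi_1\|+C\|\varphi_1\|^{1/3}\|\varphi\|^{2/3}.\qedhere
\]
\end{proof}

We can now fix the remaining parameters. Choose $\sigma_0>0$ so small that
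\[
\Lambda^*:=\sup_{(y,\zeta)\in\Sigma}(\Re\zeta-\sigma_0y)>0 .
\]
This supremum is finite. Indeed, $M_+$ is small by \eqref{Mbound} when $\Re\zeta-\sigma_0y$ is large. The rest of $\mathcal A$ is bounded below, by $\Im\mu-\frac\pi2$ in case (A) and by Lemma \ref{lem.coercive} in case (B). Put $M_0=8m+d+1$, and choose $\Lambda>\Lambda^*$ and $(y_0,\zeta_0)\in\Sigma$ with
\[
\Lambda-\Lambda_0\leq\frac{\Lambda^*}{4M_0N},\qquad\text{where }\Lambda_0:=\Re\zeta_0-\sigma_0y_0 .
\]
In the rest of this section the analytic norms are taken with this $\Lambda$ and with
\[
T=T'=\frac{M_0\log k}{\Lambda^*},\qquad\sigma=\frac{\sigma_0}k,\qquad\rho=h^2\sigma .
\]
We take $t_0=0$ unless stated otherwise. Note that
\begin{equation}\label{rates}
e^{-\Lambda T}\leq k^{-M_0},\qquad e^{2(\Lambda-\Lambda_0)T}\leq h^{-1/2},
\end{equation}
and that $[b]=O^*(\sup_{\Omega_1}|b|)$ for holomorphic $b$.

\subsection{Linearized equation}
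The linearization of \eqref{pw} at $\bar f$, with a source $S$, is
\begin{equation}\label{lin}
\mathcal Pg=\bar r\,\pa_zn_g+\ell(Q_1n_g+Q_2E_g)+S,\qquad\mathcal P:=\pa_t+v\pa_z+\Phi\pa+\ell\bar\nu .
\end{equation}
Lemma \ref{lem.transport} applies to $\mathcal P$, since $\sigma^{-1}[v]'=O(hT)$ and $\rho^{-1}[\omega\Phi]'=O^*(a)$. For functions $n(t,z)$ and $\psi(t,z,p)$ define
\[
K_\psi n=\int\psi g\,dp,\qquad\text{where }\mathcal Pg=\bar r\,\pa_zn,\quad g(t_0)=0 .
\]
This is an operator of the form
\[
Kn(t,z)=\sum_\xi e^{i\xi z}\int_0^{t-t_0}\kk(t,\tau,z,\xi)\,\hat n(t-\tau,\xi)\,d\tau .
\]
With $\varsigma=(2T+3)\sigma$, we measure such operators by
\[
\KN K=\sup_\xi\int_0^{2T}e^{-(\Lambda+\sigma|\xi|)\tau}\sup_t\|\kk(t,\tau,\cdot,\xi)\|_{C^2(|\Im z|\leq\varsigma)}\,d\tau .
\]
The Fourier coefficient of $\kk$ of index $\xi'$ in $z$ is at most $C\langle\xi'\rangle^{-2}e^{-\varsigma|\xi'|}$ times this $C^2$ norm. The quotient of the weights of $\Z$ at $(t,\xi+\xi')$ and $(t-\tau,\xi)$ is $e^{-(\Lambda+\sigma|\xi|)\tau}$, times a factor between $e^{-\varsigma|\xi'|}$ and $e^{\varsigma|\xi'|}$. Young's inequality thus gives two facts.
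\begin{enumerate}
\item[(K1)] $K$ has norm at most $C\KN K$ on $\Z$. The same holds on the space $\Z_\infty$, in which the $L^2_t$ norm of each weighted Fourier coefficient is replaced by its supremum.
\item[(K2)] Replacing the above factor by $1$ changes the operator by $O(\varsigma^{1/2}\KN K)$.
\end{enumerate}

By the implicit function theorem, the equation $\int\bar r/(v-c)\,dp=1$ has roots $\bar c_j(t,z)=c_j+O^*(\ell)$. They are real for real $z$, and their first derivatives are $O^*(\ell)$. We set
\[
\psi_j=\frac1{h(v-\bar c_j)},\qquad\psi_j^0(c)=\frac1{h(c-c_j)},
\]
and $\psi^0=1$ for $\psi=1$. For $\psi\in\{1,\psi_j\}$, let $K_\psi^0$ be the real operator whose kernel for $\xi\geq0$ is
\begin{align*}
\text{(A)}\quad&\kk^0=i\xi\int\psi^0(v)re^{-i\xi\tau v}dp+\frac i\tau\sum_\pm\alpha_\pm\psi^0(\pm1)\big(e^{\pm iy\Psi_\pm}-1\big)e^{\mp i\xi\tau},\\
\text{(B)}\quad&\kk^0=e^{3\pi i/4}\sqrt{\frac y{\pi\tau}}\Big(\alpha+\delta\frac\Delta\tau\Big)e^{iy\Psi_+-i\xi\tau}.
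\end{align*}

\begin{lemma}\label{lem.compare}
Let $t_0\in\{-T,0\}$. If $\psi$ is holomorphic on $\Omega_2$, then $\KN{K_\psi}=O^*(\sup|\psi|)$. If $\psi\in\{1,\psi_j\}$, then $\KN{K_\psi-K_\psi^0}=O(h)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the kernel.} Let $(Z(s),P(s))$ be the characteristic of $\mathcal P$ which passes through $(z,p)\in\Omega_2$ at time $t$. It stays in $\Omega_3$, and
\[
P(s)=p+\omega\varpi(s),\qquad\varpi(s)=-\int_s^t\Phi(s',Z(s'))\,ds'=O(a(t-s)).
\]
Let $\bar\varpi$ be the mean of $\varpi$ over $[t-\tau,t]$. The map $p\mapsto q=p+\omega\bar\varpi$ is $O^*(a)$-close to the identity, so we may use $(z,q)\in\Omega_1$ as variables. Define $\Theta$ by
\[
Z(t-\tau)=z-\tau v(q)+\Theta/k .
\]
When $v(P)$ is expanded around $q$, the linear term has integral zero. Hence
\begin{equation}\label{Theta}
\Theta=-\frac k2\,\pa^2v(q)\int_{t-\tau}^t(\varpi-\bar\varpi)^2ds+O^*(a\tau^2)=O^*(\tau^2).
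\end{equation}
Duhamel's formula gives
\begin{equation}\label{kernel}
\kk=i\xi\int b\,e^{iy\Theta}e^{-i\xi\tau v(q)}dq,\qquad b=\psi(t,z,p)\,\bar r\big(t-\tau,Z(t-\tau),P(t-\tau)\big)\big(1+O^*(\ell)\big).
\end{equation}
The last factor contains the Jacobian and $\exp(-\ell\int\bar\nu)$.

The function $\Theta$ is real for real arguments. Thus $\Im\Theta=O^*(\varsigma\tau)$ for real $q$ and $|\Im z|\leq\varsigma$. On this set, Cauchy's estimates show that
\begin{equation}\label{phase}
e^{iy\Theta}-1=O^*\big(\min(1,|y|\tau^2)\big)\,e^{\sigma|\xi|\tau/2},
\end{equation}
together with its derivatives in $(z,q)$ up to order six. Here powers of $|y|\tau$ have been absorbed in the exponential. The factor $e^{\sigma|\xi|\tau/2}$ is understood in all kernel bounds below.

\emph{Step 2: the phase at the critical points.} Let $q$ be a critical point of $v$ and $v^*=v(q)$. Then $Z(s)=z-(t-s)v^*+O^*(a)$, and Lemma \ref{lem.background} gives
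\begin{equation}\label{varpi}
\varpi(s)=\frac a{v^*}\big(B'(z-(t-s)v^*)-B'(z)\big)+O(ah^2).
\end{equation}
By \eqref{Theta} and the definition of $a$, we have $\Theta=\pm\Psi_\pm+O(h\tau)$ at $p^\pm$. At the extrema in case (A) we have $ka^2=O(h^2)$, $\pa^2v=O(h^{-3})$ and $\varpi=O(ah)$. So $\Theta=O(h\tau)$ there.

\emph{Step 3: case (A).} By \eqref{spA} and \eqref{phase}, an amplitude which is bounded by $1$ on $\Omega_1$ produces a kernel $O^*(|\xi|\langle\xi\tau\rangle^{-1})$. Its contribution to $\KN\cdot$ is $O^*(\log k)=O^*(1)$. This proves the first claim. It also allows us to replace $b$ by $\psi^0(v)r$ at the cost $O^*(\ell)$.

Now apply \eqref{spA} to the amplitude $\psi^0(v)r(e^{iy\Theta}-1)$. The remainder contributes a kernel $O^*(|\xi|\,|y|\tau^2(\xi\tau)^{-2})=O^*(1/k)$. By Step 2, the four main terms differ from the sum in $\kk^0$ by $O(h|y|)$, which contributes $O(h)$.

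\emph{Step 4: case (B).} At $q=p^\pm$ we have $b=O(a\sup|\psi|)$. The main terms of \eqref{spB} thus produce a kernel $O(\sqrt{|y|/\tau}\,\sup|\psi|)$. Since $s^{-1/2}\langle s\rangle^{-1}$ is integrable, the first claim follows.

For $\psi=1$ we may subtract $\delta r_1$ from $be^{iy\Theta}$ in \eqref{kernel} without changing the integral. Since $b-\delta r_1=O^*(\ell)$, the remainder in \eqref{spB} then contributes $O^*(\ell+k^{-1/2})$, by \eqref{phase}. At $q=p^+$, formula \eqref{varpi} gives $P(t-\tau)-p^+=a(B'(z-\tau)-\Delta/\tau)+O(ah^2)$. With the last assertion of Lemma \ref{lem.background} we obtain
\[
b(p^+)=a(\alpha+\delta\Delta/\tau)+O(ah),\qquad\text{and likewise}\qquad b(p^-)=O(ah).
\]
As $ka^2=2$, the main terms equal $\kk^0+O(h\sqrt{|y|/\tau})$.
\end{proof}

Because of the sound waves, $1-K_1$ need not have a uniformly bounded inverse. We remove them by means of their Riemann invariants $\int\psi_jg\,dp$. Write $\Pi=1+\sum_j\beta_j\psi_j^0$, where $\beta_j=O(1)$. We also denote by $\beta_j$ the Fourier multiplier which equals $\beta_j$, $0$, $\overline{\beta_j}$ for $\xi>0$, $\xi=0$, $\xi<0$, respectively.

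\begin{lemma}\label{lem.invert}
For small $h$, the operator $\mathcal D=1-K_1-\sum_j\beta_jK_{\psi_j}$ is invertible on $\Z$, and $\|\mathcal D^{-1}\|\leq C$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.compare}, (K1) and (K2), the operator $\mathcal D$, conjugated by the weight, is $O(h)$-close to a causal convolution in time. We denote the Laplace transform of the latter by $\mathbb D(\Lambda+\cdot)$. Thus $\mathbb D(\zeta)$ is an operator on $L^2(\T)$ for $\Re\zeta\geq\Lambda$. Put $\zeta_\xi=\zeta+\sigma|\xi|$. Partial fractions and $D(c_j)=0$ give
\begin{equation}\label{partial}
\int\frac{\psi_j^0(v)r}{v-c}\,dp=-\psi_j^0(c)D(c).
\end{equation}
Hence $\mathbb D=\mathbb D_0-\mathbb M$, where $\mathbb D_0$ multiplies $e^{i\xi z}$, $\xi>0$, by
\[
\text{(A)}\quad(\Pi D)(i\zeta_\xi/\xi),\qquad\text{(B)}\quad1-e^{3\pi i/4}(\alpha+\delta B')\sqrt{y/(\zeta_\xi+i\xi)} .
\]
Between positive frequencies, $\mathbb M$ has the symbol $\sum_\pm i\alpha_\pm\Pi(\pm1)M_\pm(z,y,\zeta_\xi\pm i\xi)$ in case (A), and $M_+(z,y,\zeta_\xi+i\xi)$ in case (B). Negative frequencies are obtained by conjugation. By \eqref{Mbound},
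\[
\|\mathbb M\varphi\|\leq C\sum_\pm\|\theta_\pm\hat\varphi\|_{\ell^2},\qquad\theta_\pm(\xi):=\frac{\min(1,\sqrt{|y|})}{|\zeta_\xi\pm i\xi|},
\]
and the term with $\theta_-$ is absent in case (B).

The operator $\mathbb D_0$ is uniformly bounded below. In case (A) this is Lemma \ref{lem.disp}(i). In case (B), dropping the square root for $|\xi|\leq\deg B$ costs $O(k^{-1/2})$ and decouples the signs of $\xi$, so that Lemma \ref{lem.coercive} applies.

We claim that $\mathbb D$ is uniformly bounded below as well. Otherwise there are sequences $h\to0$, $\zeta$ and $\varphi$ with $\|\varphi\|=1$ and $\mathbb D(\zeta)\varphi\to0$. Then $c_0\leq\|\mathbb M\varphi\|\leq C$, and $\mathbb D_0\varphi$ is bounded. Fix $\varepsilon>0$. The set $\{\theta_\pm\geq\varepsilon\}$ has a bounded number of elements, and on it $|y|$ and $\zeta_\xi\pm i\xi$ stay in compact subsets of $(0,\infty)$ and of the right half-plane. In case (A), Lemma \ref{lem.disp}(ii) shows that $|\Pi D|\to\infty$ on $\{\theta_-\geq\varepsilon\}$. Hence $\theta_-\hat\varphi\to0$ in $\ell^2$.

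It follows in both cases that there are frequencies $\xi_*$ at which $\theta_+$ and $|\hat\varphi|$ stay bounded below. By symmetry we may assume $\xi_*>0$. Along a subsequence,
\[
\xi_*/k\to y>0,\qquad\zeta_{\xi_*}+i\xi_*\to\zeta_\infty,\qquad e^{-i\xi_*z}\varphi\rightharpoonup\varphi_\infty\neq0 .
\]
By Lemma \ref{lem.disp}(ii) and the definition of $\mathcal A$, the matrix entries of $e^{-i\xi_*z}\mathbb De^{i\xi_*z}$ converge to those of a nonzero multiple of $\mathcal A(y,\zeta_\infty)$. By \eqref{Mbound} they decay uniformly away from the diagonal. So $\mathcal A(y,\zeta_\infty)\varphi_\infty=0$. This is impossible, because $\Re\zeta_\infty-\sigma_0y\geq\Lambda>\Lambda^*$.

For large real $\zeta$, the operator $\mathbb D(\zeta)$ is invertible by a Neumann series. By the claim and connectedness, it has a uniformly bounded holomorphic inverse on $\Re\zeta\geq\Lambda$. The Paley--Wiener theorem provides a bounded causal inverse of the convolution, which we restrict to $[0,T]$.
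\end{proof}

Let $\varphi\neq0$ solve $\mathcal A(y_0,\zeta_0)\varphi=0$, and let $\varphi_h$ be its truncation to frequencies at most $1/h$. With $\xi_0=\lfloor y_0k\rfloor$ we define
\[
n^{\rm a}(t,z)=e^{\zeta_0(t-T)}e^{i\xi_0(z-t)}\varphi_h(z).
\]

\begin{proposition}\label{prop.lin}
Let $h$ be small.
\begin{enumerate}
\item[(i)] For $S\in\Y$, equation \eqref{lin} has a solution with $g(0)=0$. It depends linearly on $S$, is real for real $S$, and satisfies $\|n_g\|_\Z+k^{-1}\|g\|_\X=O^*(\|S\|_\Y)$.
\item[(ii)] For $S=0$ there is a solution with $\|g\|_\X=O^*(k)$ and $\|n_g-n^{\rm a}\|_\Z\to0$ as $h\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to the moments.} Fix $S$ and a datum $g_0$. Given $(n,E)\in\Z^2$, let $g$ solve
\[
\mathcal Pg=\bar r\,\pa_zn+S',\qquad S'=\ell(Q_1n+Q_2E)+S,\qquad g(0)=g_0 .
\]
Put $w_j=\int\psi_jg\,dp$ and $\chi_j=(\pa_t+\bar c_j\pa_z+\Phi\pa-\ell\bar\nu)\psi_j=O^*(\ell)$. From $v\psi_j=h^{-1}+\bar c_j\psi_j$ and $\int\bar r\psi_j\,dp=h^{-1}$ we get
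\begin{equation}\label{riemann}
(\pa_t+\bar c_j\pa_z)w_j=h^{-1}\pa_z(n-n_g)+\int(\chi_jg+\psi_jS')\,dp .
\end{equation}
Let $\tilde w_j$ solve \eqref{riemann} without the term $h^{-1}\pa_z(n-n_g)$, with $\tilde w_j(0)=w_j(0)$. Lemma \ref{lem.transport} applies to this equation. Consider the affine map
\[
\mathcal G(n,E)=\Big(n-n_g-\sum_j\beta_j(w_j-\tilde w_j),\ E-E_g\Big).
\]

At a zero of $\mathcal G$, the differences $u_j=w_j-\tilde w_j$ solve
\[
(\pa_t+\bar c_j\pa_z)u_j=h^{-1}\pa_z\sum_i\beta_iu_i,\qquad u_j(0)=0 .
\]
They are analytic in $z$, locally uniformly in $t<T$. The usual iteration with Cauchy's estimates on short time intervals shows that $u_j=0$. Hence $n=n_g$ and $E=E_g$, and $g$ solves \eqref{lin}.

By Lemmas \ref{lem.transport} and \ref{lem.compare}, the linear part of $\mathcal G$ is
\[
\begin{pmatrix}\mathcal D&0\\-K_\epsilon&1\end{pmatrix}+O^*(\ell).
\]
By Lemma \ref{lem.invert} it has an inverse of norm $O^*(1)$, whose first row has norm $O(1)$. For $g_0=0$ we have $\mathcal G(0,0)=O^*(\|S\|_\Y)$. This bounds $n$ and $E$. Lemma \ref{lem.transport} then bounds $g$, because $\|\pa_zn\|_\Y\leq\sigma^{-1}\|n\|_\Z$. This proves (i).

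\emph{Step 2: the growing solution.} On $[-T,T]$ we have $\|n^{\rm a}\|_{\Z_\infty}=O(h^{-1/2})$, by \eqref{rates}. Let $\mathcal Pg^{\rm a}=\bar r\,\pa_zn^{\rm a}$ with $g^{\rm a}(-T)=0$, so that $\|g^{\rm a}\|_\X=O^*(k)$. We claim that on $[0,T]$
\begin{equation}\label{residual}
\|n^{\rm a}-n_{g^{\rm a}}\|_{\Z_\infty}+\sum_j\Big\|\int\psi_jg^{\rm a}dp\Big\|_{\Z_\infty}=O(h^{1/2}).
\end{equation}
By Lemma \ref{lem.compare} with $t_0=-T$, we may replace $K_\psi$ by $K_\psi^0$. We may then extend the time integral to the whole past. Indeed, the added part has $\tau\geq T$ and is $O^*(k^{1-M_0/2})$, since $\Re\zeta_0\geq\Lambda^*/2$.

On the mode $\xi=\xi_0+\xi'$ the operators now act through their Laplace transforms at $\zeta_0-i\xi_0$. This corresponds to $c=1+i(\zeta_0+i\xi')/\xi$. Here $y=y_0+O^*(1/k)$, and $M_-=O(1/k)$ by \eqref{Mbound}. By Lemma \ref{lem.disp}(ii) and \eqref{partial}, each expression in \eqref{residual} becomes
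\[
e^{\zeta_0(t-T)}e^{i\xi_0(z-t)}\big(C'\mathcal A(y_0,\zeta_0)\varphi_h+O(h)\big)
\]
in $L^2_z$, with a bounded constant $C'$. Since $\varphi$ is smooth, $\mathcal A(y_0,\zeta_0)\varphi_h=O(h)$. Now \eqref{residual} follows from (K2) and \eqref{rates}.

Take $g_0=g^{\rm a}(0)$ and $S=0$ in Step 1, and evaluate $\mathcal G$ at $(n^{\rm a},E_{g^{\rm a}})$. By Lemma \ref{lem.compare}, this pair is $O^*(1)$ in $\Z^2$. Hence $\|g-g^{\rm a}\|_\X=O^*(\ell)$, and the source of $\tilde w_j$ is $O^*(\ell)$. By \eqref{residual}, the datum of $\tilde w_j$ is $O(h^{1/2})$. Thus $\mathcal G(n^{\rm a},E_{g^{\rm a}})=O((hT)^{1/2})$ in $\Z^2$. The zero $(n,E)$ of $\mathcal G$ therefore satisfies $\|n-n^{\rm a}\|_\Z=O((hT)^{1/2})$ and $\|E\|_\Z=O^*(1)$. Together with Lemma \ref{lem.transport}, this proves (ii).
\end{proof}

\subsection{Nonlinear equation}

\begin{proof}[Proof of Theorem \ref{thm.ill} in the cases (A) and (B)]
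Let $g^1$ be the real part of the solution from Proposition \ref{prop.lin}(ii). We look for $f=\bar f+g$ with $g=k^{-5}g^1+g^2$, where $g^2$ solves \eqref{lin} with $S=\mathcal R(g)$ and $g^2(0)=0$.

On the ball $\|g^2\|_\X\leq k^{-4}$ we have $\|g\|_\X=O^*(k^{-4})$. By Lemma \ref{lem.nonlinear}, $\|\mathcal R(g)\|_\Y=O^*(k^{-11/2})$ there, and $\mathcal R$ has Lipschitz constant $O^*(k^{-3/2})$. Proposition \ref{prop.lin}(i) and the contraction principle yield a real solution with $\|n_{g^2}\|_\Z=O^*(k^{-11/2})$. Hence
\[
\|k^5n_g-\Re n^{\rm a}\|_{L^2((T-1,T)\times\T)}\to0 .
\]
Fix $\xi'$ with $\hat\varphi(\xi')\neq0$. Then there is a time $t_1\in(T-1,T)$ with
\[
|\hat n_g(t_1,\xi_0+\xi')|\geq c_0k^{-5}.
\]
The corresponding coefficient of $n_{\bar f}$ is $O(e^{-\xi_0})$. Both $f$ and $\bar f$ are analytic on $[0,t_1]$.

We return to the original variables, where $t_*=\ell t_1\to0$. The above frequency is at least $c_0k/\ell$. Therefore
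\[
\|n_f(t_*)\|_{H^5}\geq c_0\ell^{-5},\qquad\|f(t_*)-\bar f(t_*)\|_{L^1}\geq c_0k^{-5}.
\]
Lemma \ref{lem.background} and Cauchy's estimates give $\|\bar f(0)-G\|_{C^m}=O^*(a\ell^{-2m})\to0$. Finally, $|g|_{0,2}\leq1$, $|\omega|/(\ell\rho)\leq k^2$ and \eqref{rates} imply
\[
\|f(0)-\bar f(0)\|_{C^m}\leq Ck^{2m}\rho^{-(d+1)/2}e^{-\Lambda T}\leq Ck^{2m+d+1-M_0}=Ck^{-6m}.
\]
Thus \eqref{goal} holds for small $h$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem.disp}}\label{app.disp}

Put $\tilde v=hv=(1+h)\sin p_1+\sin p_2$, $\tilde c=hc$, $\tilde D(\tilde c)=D(c)$ and
\[
\tilde r=hr=U\lambda_1\tilde vW+U(2b_1\cos2p_2-b_2\sin p_2).
\]
These expressions also make sense at $h=0$. The map $(b_1,b_2)\mapsto(\alpha_+,\alpha_-)$ is an affine bijection, with $|b_i|\leq C(|\alpha_+|+|\alpha_-|+h)$. We use $\alpha_\pm$ as parameters.

For $\Im\tilde c>0$ we have $(\tilde v-\tilde c)^{-1}=i\int_0^\infty e^{-is(\tilde v-\tilde c)}ds$. Moreover, $\int_1^\infty e^{-s\zeta}\frac{ds}s+\log\zeta$ is an entire function. So \eqref{spA} gives
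\begin{equation}\label{Dlog}
\tilde D(\tilde c)=H(\tilde c)+i\sum_{p^*}\mathsf a_{p^*}(\tilde r)\log\big(-i(\tilde c-\tilde v(p^*))\big).
\end{equation}
On bounded subsets of $\Im\tilde c\geq0$, the function $H$ is uniformly $\frac12$-H\"older continuous. It is continuous in $h$ and affine in $\alpha_\pm$. Near $\tilde c=0$ the same is true for $H_0$, the sum of $H$ and the two terms coming from the extrema.

\emph{Proof of (i).} For $h=\alpha_\pm=0$, the function $\tilde D$ equals
\[
D_0(\tilde c)=1-U\lambda_1\int\frac{\tilde vW}{\tilde v-\tilde c}\,dp=1-U\lambda_1\int\frac{\tilde v^2W}{\tilde v^2-\tilde c^2}\,dp .
\]
In particular $H_0(0)=1-\kappa$ for these parameters. The two saddle terms in \eqref{Dlog} have real part $O(|\alpha_+|+|\alpha_-|)$, because $\alpha_\pm$ are real. Hence, for small parameters, $\Re\tilde D\geq\frac12(1-\kappa)$ in a fixed neighborhood of $0$. Since $\lambda_1\neq0$, the coefficients at the extrema are bounded away from zero. So $|\tilde D|\geq1$ in fixed neighborhoods of $\pm2$. Outside these three neighborhoods, $\tilde D\to D_0$ uniformly as $h,\alpha_\pm\to0$.

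It remains to locate the zeros of $D_0$. Its imaginary part is nonzero if $\tilde c^2\notin\R$, and also if $0<\tilde c^2<4$, by Plemelj's formula. If $\tilde c^2<0$, then $D_0\geq\min(1,1-\kappa)$. For $\tilde c^2>4$ it is a function of $\tilde c^2$ with nonvanishing derivative, running from $(\operatorname{sgn}\kappa)\infty$ to $1$. So there is one simple zero of each sign if $\kappa<0$, and none otherwise. These zeros persist. They stay real because $\tilde D$ is real on the real axis near them. This proves (i) whenever $h$ and $\alpha_\pm$ are small.

\emph{Proof of (ii).} We determine $\alpha_\pm$ from
\begin{equation}\label{tune}
H_0(h)+i\alpha_-\log(-2ih)+i\alpha_+\big((N+1)\log h+\mu\big)=0 .
\end{equation}
The real part, and the imaginary part divided by $\log h$, form an affine system for $(\alpha_+,\alpha_-)$. As $h\to0$ it converges to
\[
\alpha_+\Im\mu=1-\kappa+C_+\alpha_++C_-\alpha_-,\qquad\alpha_-=-(N+1)\alpha_+,
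\]
with constants $C_\pm$ independent of $\mu$. For large $\Im\mu$ this system is nondegenerate, and its solution is nonzero and as small as we please. Hence the same holds for \eqref{tune} if $h$ is small.

For $c=1+i\zeta/\xi$ we have $-i(\tilde c-h)=h^{N+1}\zeta/y$. Inserting this in \eqref{Dlog} and subtracting \eqref{tune} gives the first formula. For $c=-1+i\zeta/\xi$ we find
\[
D(c)=i\big(\alpha_++(N+1)\alpha_-\big)\log h+O(1),
\]
and the bracket has a nonzero limit. \qed

\section{Proof of Proposition \ref{prop.key}}\label{app.key}

We take $y=1$. Write $\int_0^\tau B'(z-s)^2ds=\Gamma(z)-\Gamma(z-\tau)+\bar\Gamma\tau$, with $\Gamma$ periodic and $\bar\Gamma\in\R$. Conjugation by $e^{i\Gamma}$ replaces $e^{i\Psi_+}$ by $e^{-i\Delta^2/\tau}$, and $\zeta$ by $\zeta'=\zeta-i\bar\Gamma$, in $\mathcal A(1,\zeta)$. In case (A) this is seen from Frullani's formula
\[
(\mathcal A(1,\zeta)+\mu)\varphi(z)=\int_0^\infty\big(e^{-\tau}\varphi(z)-e^{i\Psi_+-\zeta\tau}\varphi(z-\tau)\big)\frac{d\tau}\tau .
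\]

\subsection*{Case (A)}
Take $\zeta'=1$. We must find $B$ such that the operator $\mathcal H_B=\log(1+\pa_z)-\mathcal S_B$, where
\[
\mathcal S_B\varphi(z)=\int_0^\infty\big(e^{-i\Delta^2/\tau}-1\big)e^{-\tau}\varphi(z-\tau)\frac{d\tau}\tau,
\]
has an eigenvalue $\mu$ with large imaginary part. The operator $\mathcal S_B$ is bounded on $L^2(\T)$, so $\mathcal H_B$ has compact resolvent. For $B=0$ it has the eigenvalue $0$. Define
\[
\mathsf h(z)=\int_0^\infty\big(e^{-i(\cos z-\cos(z-\tau))^2/\tau}-1\big)\frac{d\tau}\tau,\qquad\chi=\int\mathsf h\,dz .
\]
The phase lies between $0$ and $\min(\tau,4/\tau)\leq2<\pi$. Hence the integrals converge absolutely and $\Im\chi<0$.

\emph{Claim.} Let $\mu$ be an eigenvalue of $\mathcal H_B$, and let $C_n=n^{-1/2}\cos nz$. Then $\mathcal H_{B+C_n}$ has eigenvalues converging to $\mu-\chi$ as $n\to\infty$.

Each application of the claim increases $\Im\mu$ by at least $\frac12|\Im\chi|$. The assertion thus follows after finitely many steps.

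To prove the claim, put $\Delta_n=C_n(z)-C_n(z-\tau)$. Then $|\Delta|\leq C\tau$ and $|\Delta_n|\leq n^{-1/2}\min(n\tau,2)$. The kernel of $\mathcal S_{B+C_n}-\mathcal S_B-\mathcal S_{C_n}$ is bounded by
\[
\Big(\frac{2|\Delta\Delta_n|}{\tau^2}+\frac{\Delta^2\Delta_n^2}{\tau^3}\Big)e^{-\tau},
\]
so this operator has norm $O(n^{-1/2}\log n)$. The substitution $\tau\mapsto\tau/n$ shows that the operators $\mathcal S_{C_n}$ are uniformly bounded, and that $\mathcal S_{C_n}\varphi-\mathsf h(n\,\cdot)\varphi\to0$ in $L^2$ for every $\varphi$. Therefore $V_n=\mathcal S_{B+C_n}-\mathcal S_B-\chi$ is uniformly bounded and tends to zero weakly.

Let $R$ be the resolvent of $\mathcal H_B-\chi$ on a small circle around $\mu-\chi$. Since $R$ is compact, $\|RV_nR\|\to0$ uniformly on the circle. In particular $\|(V_nR)^2\|\to0$, so $1-V_nR$ has a uniformly bounded inverse. The resolvent of $\mathcal H_{B+C_n}=\mathcal H_B-\chi-V_n$ is
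\[
R+RV_nR(1-V_nR)^{-1},
\]
and it converges to $R$ in norm. So do the Riesz projections, which proves the claim.

\subsection*{Case (B)}
The equation reads $\varphi=\alpha S_0(\zeta')\varphi+\delta S_1(\zeta')\varphi$, where
\[
S_j(\zeta')\varphi(z)=\frac{e^{3\pi i/4}}{\sqrt\pi}\int_0^\infty\Big(\frac\Delta\tau\Big)^je^{-i\Delta^2/\tau-\zeta'\tau}\varphi(z-\tau)\frac{d\tau}{\sqrt\tau}.
\]
Since $|\Delta|\leq C\min(\tau,1)$, the operator $S_1$ is norm continuous up to $\zeta'=0$, and $S_0(\zeta')-e^{3\pi i/4}(\zeta'+\pa_z)^{-1/2}$ is uniformly bounded.

Let $B=\beta(\cos z+\sin2z)$. Then $\int\Delta\,dz=0$ and $\int\Delta^3dz=\beta^3(\frac32\sin2\tau-3\sin\tau)$. Hence
\[
\chi:=\int S_1(0)1\,dz=\frac{e^{i\pi/4}}{\sqrt\pi}\,\beta^3\,\frac32\big(2^{3/2}-2\big)\int_0^\infty\frac{\sin\tau-\tau}{\tau^{5/2}}\,d\tau+O(\beta^5).
\]
Fix $\beta>0$ so small that $\Im\chi\neq0$. Let $\delta$ be small with $\delta\Im\chi>0$.

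Put $\zeta'=\alpha^2\varkappa^2$ with $|\arg\varkappa|<\pi/4$, and let $P_0$ be the projection onto constants. As $\alpha\to0$ from below,
\[
\alpha S_0(\zeta')+\delta S_1(\zeta')=e^{-i\pi/4}\varkappa^{-1}P_0+V_\alpha(\varkappa),
\]
where $V_\alpha$ is holomorphic and tends to $\delta S_1(0)$ in norm, locally uniformly in $\varkappa$. The function $\varphi=(1-V_\alpha(\varkappa))^{-1}1$ solves our equation provided that
\[
\varkappa=e^{-i\pi/4}\int(1-V_\alpha(\varkappa))^{-1}1\,dz .
\]
In the limit this equation has the root $\varkappa=e^{-i\pi/4}(1+\delta\chi+O(\delta^2))$, which lies in the open sector $|\arg\varkappa|<\pi/4$. By Hurwitz's theorem there is a root in this sector for small $\alpha<0$. It satisfies $\Re\zeta=\Re\zeta'>0$, so $\Sigma\neq\emptyset$. \qed

\end{document}
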